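\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title[Fundamental Solution from a Single Bounded Operator]{Fundamental Solution to 1D Degenerate Diffusion Equation from a Single Bounded Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Chen and Weih-Wadman on the fundamental solution to $\partial_t=x^{\alpha}a(x)\partial_x^2+b(x)\partial_x$ on the half-line, with the Dirichlet condition at $0$ and locally bounded coefficients. The fundamental solution and its localizations are given by one formula, as matrix coefficients of a continuous function of a bounded self-adjoint operator. Their analytic properties follow from three scalar relations, and one application of It\^o's formula gives both uniqueness and the probabilistic interpretation. We need no special functions, perturbation series, eigenfunction expansions or parabolic regularity theory. Two assertions of the original statement, $C^\infty$ regularity and uniqueness without a growth condition, are false as printed. We give counterexamples and prove corrected versions.
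\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy--Dirichlet problem
\begin{equation}\label{eq:global}
\begin{array}{c}
\partial_t u(x,t)=x^{\alpha}a(x)\partial_x^2u(x,t)+b(x)\partial_xu(x,t)\quad\text{on }(0,\infty)^2,\\[2pt]
u(x,0+)=f(x)\text{ for }x>0,\qquad u(0+,t)=0\text{ for }t>0,
\end{array}
\end{equation}
with $\alpha\in(0,2)$ and $f\in C_c((0,\infty))$. Write $A(x):=x^{\alpha}a(x)$ and $L:=A\partial_x^2+b\partial_x$. Our hypotheses throughout are those of Chen and Weih-Wadman \cite{CW}.

\begin{description}
\item[(H1)] The functions $a$ and $b$ are continuous on $[0,\infty)$, with $a>0$ and $a(0)=1$. We have $0\le b(0)<1$ if $\alpha\le1$, and $b(0)=0$ if $\alpha>1$. On $(0,\infty)$ the derivatives $a'$, $a''$, $b'$ exist, are continuous, and are bounded on bounded sets.
\item[(H2)] As $x\to\infty$, $a(x)=O(x^{2-\alpha})$ and $b(x)=O(x)$.
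\end{description}

For $0<I\le\infty$ and $D:=(0,I)$, we also consider the localized problem
\begin{equation}\label{eq:local}
\partial_tu=Lu\text{ on }D\times(0,\infty),\qquad u(x,0+)=f(x),\qquad u(x,t)\to0\text{ as }x\to\partial D,
\end{equation}
where $f\in C_c(D)$. For $I=\infty$ we have $\partial D=\{0\}$, and \eqref{eq:local} is \eqref{eq:global}. Solutions are of class $C^{2,1}(D\times(0,\infty))$, and the limits are pointwise. A \emph{fundamental solution} is a continuous function $p_I$ on $D^2\times(0,\infty)$ such that $\int_Df(y)p_I(x,y,t)\,dy$ is a bounded solution of \eqref{eq:local} for every $f\in C_c(D)$. The main theorem of \cite{CW}, Theorem 4.3 there, describes the fundamental solution $p$ of \eqref{eq:global} and its relation to the $p_I$. Our aim is to prove it by a short, self-contained argument.

\subsection{Background and motivation}

The proof in \cite{CW} develops the methods of Chen and Stroock \cite{CS} and of \cite{CW1}. It turns $L$ into $z\partial_z^2+\nu\partial_z$ plus a potential, which may be singular. The Bessel kernel of the unperturbed operator is killed at a second boundary, a Duhamel series then produces $p_I$, and a sum over downward crossings produces $p$. The convergence of these series rests on estimates for the potential, for convolutions of Bessel kernels and for hitting times. Regularity is deduced from hypoellipticity.

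Much of the theorem is also accessible through general theory. In particular, the existence of a continuous symmetric transition density is classical. McKean \cite{McK} and It\^o and McKean \cite[\S4.11]{IM} obtain it from the eigendifferential expansion of a singular Sturm--Liouville operator. Rogers \cite{Ro} studies smoothness of the density by a change of measure. For resistance forms, Croydon \cite{Cr} and Kigami \cite{Ki} construct continuous heat kernels using the fact that energy controls point values; Kigami expands in eigenfunctions on relatively compact sets and passes to a limit. Closest to our approach is the $L^2$ semigroup method, as in Grigor'yan \cite[Chapter 7]{Gr}, which combines the spectral theorem for the unbounded generator with local regularity and the Riesz representation theorem. Recently Ruf \cite{Ru} used an $L^2$ framework to study Feynman--Kac regularity for one-dimensional diffusions with rough coefficients. The boundedness assertion in our Lemma \ref{lem:R} is of the same kind as his restriction map from the operator domain to $C^1$.

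From this literature we take two ideas: point values are controlled by energy, and time evolution is a function of a self-adjoint operator. The scale and speed form of $L$ is Feller's \cite{Fe}, the vectors $g_x$ below form a reproducing kernel in the sense of Aronszajn \cite{Ar}, and $R$ is the usual variational resolvent.

The simplification comes from working entirely in the energy space. There a point mass is a vector, so the kernel is defined at every point by an inner product, on the half-line as easily as on a bounded interval. Its construction needs no exhaustion, spectral measure or unbounded operator. Moreover, the inequality that provides these vectors also provides the uniform integrability needed in It\^o's formula. The kernel is thus identified with the diffusion without a maximum principle and without the theory of processes associated with Dirichlet forms.

\subsection{Our main results}

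The proof has three steps.

\smallskip
\noindent\emph{1. Resolvent equation} (\S2). On the energy space $H$ of $L$, evaluation at $x$ is the inner product with a vector $g_x$, and $1-L$ is inverted by a self-adjoint operator $R$ with $0\le R\le1$.

\smallskip
\noindent\emph{2. Localized equation} (\S3). With $m$ the speed density, we set
\[
p_I(x,y,t):=\langle F_t(R)g_x,g_y\rangle\,m(y),\qquad F_t(\kappa):=\kappa^{-1}e^{t-t/\kappa}.
\]
This is the unique fundamental solution of \eqref{eq:local}, and it is the transition density of the killed diffusion (Proposition \ref{prop:kernel}). The case $I=\infty$ is included.

\smallskip
\noindent\emph{3. Global equation} (\S4). It remains to show that $p_I\nearrow p$ and to prove the crossing formula (Theorem \ref{thm:main}). We use the Chapman--Kolmogorov equation, as is customary in potential theory, to pass from identities between measures to identities at every point. This replaces the hitting time estimates of \cite{CW}.

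\smallskip
Theorem \ref{thm:main} contains every assertion of \cite[Theorem 4.3]{CW}, with two corrections. First, uniqueness is asserted under a growth condition, which all bounded solutions satisfy. Second, the solutions are classical and $C^\infty$ in $t$, but are asserted to be $C^\infty$ in space only when $a$ and $b$ are. Without these provisos both assertions are false, as we show in \S4.2.

No result of \cite{CW} is used. There $p_I$ is introduced as the fundamental solution of \eqref{eq:local} and afterwards represented by a series. We prove that this fundamental solution exists and is unique, so the two theorems concern the same functions. The series representation and the short-time approximations derived from it \cite[Theorem 4.5]{CW} are separate results, which we do not reprove.

\subsection{Underlying diffusion process, scale and speed}

The coefficients of
\[
dX_t=\sqrt{2A(X_t)}\,dB_t+b(X_t)\,dt
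\]
are $C^1$ on $(0,\infty)$. Hence this equation has a unique solution up to its exit time $\zeta$ from $(0,\infty)$, the solution is strong Markov, and on $\{\zeta<\infty\}$ it tends to $0$ or $\infty$ at time $\zeta$ \cite[Chapter VI, \S3]{IW}. By (H2), $L(1+x^2)\le C(1+x^2)$ for some $C$. So $e^{-Ct}(1+X_t^2)$ is a nonnegative local supermartingale on $[0,\zeta)$, which excludes the limit $\infty$. Setting $X_t=0$ for $t\ge\zeta$, we obtain a process with continuous paths in $[0,\infty)$.

Define the scale function $S$ and the speed density $m$ by
\[
S'(x):=\exp\Big(-\int_1^x\frac{b(z)}{A(z)}\,dz\Big),\qquad S(x):=\int_0^xS'(z)\,dz,\qquad m:=\frac1{AS'}.
\]
Then
\begin{equation}\label{eq:feller}
Lv=\frac1m\Big(\frac{v'}{S'}\Big)'\qquad\text{and}\qquad LS=0.
\end{equation}
The function $S$ is finite. Indeed, by (H1), near $0$ the quotient $b/A$ is $O(x^{-\alpha})$ if $\alpha<1$, is $O(x^{1-\alpha})$ if $\alpha>1$, and is $b(0)/x+O(1)$ if $\alpha=1$. So $S'$ is bounded near $0$ in the first two cases, and is $O(x^{-b(0)})$ in the third. This is the only information about the degeneracy of $L$ that we need.

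\subsection*{Notations}

We write $\Pb_x$ and $\E_x$ for the process started at $x$, and $\E_x[Z;U]$ for the integral of $Z$ over the event $U$. The exit time of $X$ from $(0,I)$ is $\zeta_I$, so that $\zeta_\infty=\zeta$. The closure $\overline D$ is taken in $\mathbb R$, and all functions are real-valued.

\section{Resolvent Equation}

In \S2 and \S3 we fix $I\in(0,\infty]$ and $D=(0,I)$. The locally absolutely continuous functions on $D$ for which
\[
\|v\|^2:=\int_D\Big(\frac{(v')^2}{S'}+v^2m\Big)\,dx
\]
is finite form a Hilbert space. Let $H$ be the closure of $C_c^1(D)$ in this space, and let $\langle\cdot,\cdot\rangle$ be its inner product.

\begin{lem}\label{lem:g}
Every $v\in H$ extends continuously to $\overline D$ and vanishes on $\partial D$. There are vectors $g_x\in H$, $x\in\overline D$, with $g_x=0$ for $x\in\partial D$, such that
\[
v(x)=\langle v,g_x\rangle\quad(v\in H),\qquad\|g_x-g_{x'}\|^2\le|S(x)-S(x')|.
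\]
In particular,
\begin{equation}\label{eq:point}
v(x)^2\le\|v\|^2S(x).
\end{equation}
\end{lem}

\begin{proof}
For $v\in C_c^1(D)$ and $x'<x$ in $\overline D$, the Cauchy--Schwarz inequality gives
\[
|v(x)-v(x')|^2\le\int_{x'}^xS'\,dz\int_{x'}^x\frac{(v')^2}{S'}\,dz\le\big(S(x)-S(x')\big)\|v\|^2 .
\]
Taking $x'=0$, we see that Cauchy sequences in $C_c^1(D)$ converge uniformly on bounded subsets of $\overline D$. So the inequality and the zero boundary values pass to $H$. The Riesz representation theorem now gives the vectors $g_x$ and the bound on their differences.
\end{proof}

The symmetric form $\int_Dvw\,m\,dx$ satisfies $0\le\int_Dv^2m\,dx\le\|v\|^2$. Hence there is a self-adjoint operator $R$ on $H$ with $0\le R\le1$ and
\begin{equation}\label{eq:R}
\langle Rv,w\rangle=\int_Dvw\,m\,dx\qquad(v,w\in H).
\end{equation}

\begin{lem}\label{lem:R}
For $v\in H$ we have $Rv\in C^2(D)$ and $(1-L)Rv=v$. For each compact interval $K\subset D$, the operator $R$ is bounded from $H$ to $C^2(K)$. For $f\in C_c^\infty(D)$ we have $R(1-L)f=f$.
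\end{lem}

\begin{proof}
Put $u=Rv$. Taking $w\in C_c^\infty(D)$ in \eqref{eq:R} shows that $(u'/S')'=(u-v)m$ in the sense of distributions. The right side is continuous, so $u\in C^2(D)$, and $Lu=u-v$ by \eqref{eq:feller}. Boundedness follows from the closed graph theorem, since convergence in $H$ implies pointwise convergence. Finally, $(1-L)f\in C_c^1(D)$, and integration by parts gives $\langle f,w\rangle=\int_D(f-Lf)w\,m\,dx$ for all $w\in H$.
\end{proof}

\section{Localized Equation}

\subsection{Probabilistic interpretation of solutions}

The next lemma serves twice: it proves uniqueness, and it will identify our kernel with the law of $X$.

\begin{lem}\label{lem:ito}
Let $u$ solve \eqref{eq:local}, and suppose that for every $T>0$ there is $C_T$ with
\begin{equation}\label{eq:growth}
u(x,t)^2\le C_T\big(1+S(x)\big)\quad\text{on }D\times(0,T].
\end{equation}
Then $u(x,t)=\E_x[f(X_t);t<\zeta_I]$.
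\end{lem}

\begin{proof}
For $0<\varepsilon<1$ put $v(x,t):=\varepsilon^{-1}\int_\varepsilon^{2\varepsilon}u(x,t+s)\,ds$. Then $v\in C^{2,1}(D\times[0,\infty))$ solves $\partial_tv=Lv$, and satisfies \eqref{eq:growth} with constants independent of $\varepsilon$. The averaging makes the boundary condition uniform in time: by bounded convergence,
\[
\sup_{0\le t\le T}|v(x,t)|\le\frac1\varepsilon\int_0^{T+2}|u(x,s)|\,ds\longrightarrow0\quad\text{as }x\to\partial D .
\]
Fix $(x,t)$ and compact intervals $K_n\ni x$ increasing to $D$. Let $\tau_n$ be the minimum of $t$ and the exit time from $K_n$. It\^o's formula gives
\[
v(x,t)=\E_x[v(X_{\tau_n},t-\tau_n)]\qquad\text{and}\qquad S(x)=\E_x[S(X_{\tau_n})].
\]
By the second identity and \eqref{eq:growth}, the variables $v(X_{\tau_n},t-\tau_n)$ are bounded in $L^2(\Pb_x)$, hence uniformly integrable. They converge to $v(X_t,0)$ on $\{t<\zeta_I\}$ and to $0$ elsewhere. Therefore
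\[
v(x,t)=\E_x[v(X_t,0);t<\zeta_I].
\]
Now let $\varepsilon\searrow0$. Dominated convergence applies, because $\E_x[S(X_t);t<\zeta_I]\le S(x)$ by Fatou's lemma.
\end{proof}

\subsection{From $R$ to $p_I(x,y,t)$}

We use the continuous functional calculus \cite[Theorem VII.1]{RS} in the following form. Since $R$ is self-adjoint and $0\le R\le1$, substitution of $R$ into polynomials extends to an algebra homomorphism $F\mapsto F(R)$ on $C([0,1])$. Each $F(R)$ is self-adjoint, and $\|F(R)\|\le\max|F|$.

For $t>0$ let
\[
F_t(\kappa):=\kappa^{-1}e^{t-t/\kappa}\quad(0<\kappa\le1),\qquad F_t(0):=0,\qquad Q_t:=F_t(R).
\]
With $\lambda=1/\kappa-1\ge0$ we have $\partial_t^jF_t=(-\lambda)^j(1+\lambda)e^{-t\lambda}$. This tends to $0$ as $\kappa\searrow0$, and is bounded for $t\ge t_0>0$. By Taylor's formula, $t\mapsto Q_t$ is therefore $C^\infty$ in operator norm. The three scalar relations that we need are
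\begin{gather}
F_t=\kappa\,(F_t-\partial_tF_t),\label{eq:F1}\\
\kappa F_tF_s=F_{t+s},\label{eq:F2}\\
0\le\kappa F_t\le1\quad\text{and}\quad|\kappa^2F_t-\kappa|\le t.\label{eq:F3}
\end{gather}
They follow from $\kappa F_t=e^{-t\lambda}$; for the last inequality, $\kappa(1-e^{-t\lambda})\le\kappa t\lambda\le t$. Define
\begin{equation}\label{eq:def}
k_I(x,y,t):=\langle Q_tg_x,g_y\rangle,\qquad p_I(x,y,t):=k_I(x,y,t)\,m(y).
\end{equation}

\begin{prop}\label{prop:kernel}
Let $0<I\le\infty$.
\begin{enumerate}
\item[(a)] The function $k_I$ is continuous on $\overline D^{\,2}\times(0,\infty)$, is symmetric in $(x,y)$, and vanishes when $x\in\partial D$.
\item[(b)] The derivatives $\partial_x^i\partial_t^jk_I$ are continuous on $D^2\times(0,\infty)$ for $i\le2$ and all $j$, and for all $i$ if $a,b\in C^\infty(D)$. In the variables $(x,t)$, we have $\partial_tk_I=Lk_I$.
\item[(c)] For $x,y\in D$ and $t,s>0$, $p_I(x,y,t+s)=\int_Dp_I(x,z,t)p_I(z,y,s)\,dz$.
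\item[(d)] The function $p_I$ is the unique fundamental solution of \eqref{eq:local}, and for every Borel set $\Gamma\subseteq D$,
\begin{equation}\label{eq:law}
\int_\Gamma p_I(x,y,t)\,dy=\Pb_x(X_t\in\Gamma,\ t<\zeta_I).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) This follows from Lemma \ref{lem:g}, since $Q_t$ is self-adjoint and norm continuous in $t$.

(b) By \eqref{eq:F1},
\[
k_I(\cdot,y,t)=Q_tg_y=Rw_{y,t},\qquad w_{y,t}:=(Q_t-\partial_tQ_t)g_y .
\]
The $H$-valued function $w_{y,t}$ and all its $t$-derivatives are continuous in $(y,t)$. Lemma \ref{lem:R} therefore gives the continuity for $i\le2$. It also gives $k_I-Lk_I=w_{y,t}=k_I-\partial_tk_I$, which is the equation. For smooth coefficients, induct on $i$ using $\partial_x^2\partial_t^jk_I=(\partial_t^{j+1}k_I-b\,\partial_x\partial_t^jk_I)/A$.

(c) Since $k_I(x,\cdot,t)=Q_tg_x$, \eqref{eq:R} shows that for $v\in H$,
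\begin{equation}\label{eq:action}
\int_Dp_I(x,z,t)v(z)\,dz=\langle RQ_tg_x,v\rangle=(RQ_tv)(x).
\end{equation}
Take $v=Q_sg_y=k_I(\cdot,y,s)$, apply \eqref{eq:F2}, and multiply by $m(y)$.

(d) For $f\in C_c(D)$ put $u_f(x,t):=\int_Df(y)p_I(x,y,t)\,dy$. By (a) and (b), $u_f$ is of class $C^{2,1}$ and satisfies the equation and the boundary condition in \eqref{eq:local}.

Suppose first that $f\in C_c^\infty(D)$. Then $u_f(\cdot,t)=RQ_tf$ by \eqref{eq:action}, and $f=R(1-L)f$ by Lemma \ref{lem:R}. So \eqref{eq:F3} gives
\[
\|u_f(\cdot,t)\|\le\|f\|,\qquad\|u_f(\cdot,t)-f\|=\|(R^2Q_t-R)(1-L)f\|\le t\,\|(1-L)f\|.
\]
By \eqref{eq:point}, the first bound implies \eqref{eq:growth} and the second implies the initial condition. Lemma \ref{lem:ito} now yields
\begin{equation}\label{eq:rep}
u_f(x,t)=\E_x[f(X_t);t<\zeta_I].
\end{equation}
Functions in $C_c^\infty(D)$ determine measures on $D$. Hence \eqref{eq:law} holds, $p_I\ge0$, and \eqref{eq:rep} extends to all $f\in C_c(D)$. For such $f$, \eqref{eq:rep} shows that $u_f$ is bounded and, by continuity of paths, that $u_f(x,0+)=f(x)$. Thus $p_I$ is a fundamental solution. Any other has the same integrals against $C_c(D)$ by Lemma \ref{lem:ito}, and equals $p_I$ by continuity.
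\end{proof}

\section{Global Equation}

\subsection{From $p_I(x,y,t)$ to $p(x,y,t)$}

Write $k:=k_\infty$ and $p:=p_\infty$. For finite $I$, extend $k_I$ and $p_I$ by zero outside $D^2$. Given $0<G<I<\infty$, define the crossing times of \cite{CS,CW} by $\eta_0:=0$ and
\[
\eta_{2n+1}:=\inf\{s\ge\eta_{2n}:X_s\ge I\},\qquad\eta_{2n+2}:=\inf\{s\ge\eta_{2n+1}:X_s\le G\}.
\]
The symmetry of $p$ is expressed in \cite{CW} through the weight
\begin{equation}\label{eq:rho}
\rho(x):=\frac{\phi(x)^{1-\nu}}{\phi'(x)}\,\Theta^2(\phi(x)).
\end{equation}
In the Appendix we recall $\phi$, $\nu$ and $\Theta$, and check that $\rho$ is a constant multiple of $1/m$.

\begin{thm}\label{thm:main}
Under \textup{(H1)} and \textup{(H2)}, the following hold.
\begin{enumerate}
\item[(i)] At every point of $(0,\infty)^3$, $p_I(x,y,t)\nearrow p(x,y,t)$ as $I\nearrow\infty$.
\item[(ii)] For $0<G<I<\infty$, $x,y\in(0,G)$ and $t>0$,
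\begin{equation}\label{eq:cross}
p(x,y,t)=p_I(x,y,t)+\sum_{n=1}^\infty\E_x\big[p_I(G,y,t-\eta_{2n});\ \eta_{2n}\le t,\ \eta_{2n}<\zeta\big].
\end{equation}
\item[(iii)] The function $p$ is continuous on $(0,\infty)^3$, and $\rho(y)p(x,y,t)=\rho(x)p(y,x,t)$.
\item[(iv)] The functions $(x,t)\mapsto p(x,y,t)$ and $(y,t)\mapsto p(x,y,t)$ are $C^{2,1}$ solutions of, respectively,
\[
\partial_tp=A(x)\partial_x^2p+b(x)\partial_xp\qquad\text{and}\qquad\partial_tp=\partial_y^2\big(A(y)p\big)-\partial_y\big(b(y)p\big).
\]
\item[(v)] The function $p$ is the fundamental solution of \eqref{eq:global}. For $f\in C_c((0,\infty))$,
\[
u_f(x,t):=\int_0^\infty f(y)p(x,y,t)\,dy=\E_x[f(X_t);t<\zeta]
\]
is the only solution of \eqref{eq:global} that satisfies \eqref{eq:growth}, and in particular the only bounded one. For every Borel set $\Gamma\subseteq(0,\infty)$,
\[
\int_\Gamma p(x,y,t)\,dy=\Pb_x(X_t\in\Gamma,\ t<\zeta).
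\]
\item[(vi)] For $x,y,t,s>0$, $p(x,y,t+s)=\int_0^\infty p(x,z,t)p(z,y,s)\,dz$.
\item[(vii)] The solutions in \textup{(iv)} and \textup{(v)} are $C^\infty$ in $t$. If $a,b\in C^\infty((0,\infty))$, they are $C^\infty$ on $(0,\infty)^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (iii), (v), (vi) and the backward equation are Proposition \ref{prop:kernel} and Lemma \ref{lem:ito} with $I=\infty$. For the forward equation, note that $m\in C^2$, $Am=1/S'$ and $(1/S')'=bm$. So every $v\in C^2$ satisfies
\[
(Amv)''-(bmv)'=(v'/S')'=m\,Lv .
\]
Apply this to $v=k(x,\cdot,t)$, for which $Lv=\partial_tv$ by symmetry. Part (vii) follows from Proposition \ref{prop:kernel}(b) and symmetry, since $m$ is smooth when $a$ and $b$ are.

(i) The events $\{t<\zeta_I\}$ increase to $\{t<\zeta\}$, because the paths are continuous. By \eqref{eq:law} and continuity of the densities, $k_I$ increases to a limit $k^*\le k$. Monotone convergence in \eqref{eq:law} shows that $k^*(x,\cdot,t)=k(x,\cdot,t)$ almost everywhere, for every $(x,t)$. Proposition \ref{prop:kernel}(c), symmetry and monotone convergence then give, at every point,
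\[
k^*(x,y,2t)=\int_0^\infty k^*(x,z,t)k^*(y,z,t)m(z)\,dz=\int_0^\infty k(x,z,t)k(y,z,t)m(z)\,dz=k(x,y,2t).
\]

(ii) Let $0<h<t$ and $r:=t-h$. Let $U$ be the union of the disjoint events $\{\eta_{2n}\le r<\eta_{2n+1}\wedge\zeta\}$, $n\ge0$. We compute the limit of
\[
\Phi(h):=\E_x[p_I(X_r,y,h);U]
\]
as $h\searrow0$ in two ways.

On $\{\eta_{2n}<\zeta\}$, the time $\eta_{2n+1}\wedge\zeta$ is the first exit from $(0,I)$ after $\eta_{2n}$, and $X_{\eta_{2n}}=G$ if $n\ge1$. The strong Markov property, \eqref{eq:law} and Proposition \ref{prop:kernel}(c) therefore give
\[
\Phi(h)=p_I(x,y,t)+\sum_{n=1}^\infty\E_x\big[p_I(G,y,t-\eta_{2n});\ \eta_{2n}\le t-h,\ \eta_{2n}<\zeta\big].
\]
As $h\searrow0$, this increases to the right side of \eqref{eq:cross}. The events $\{\eta_{2n}=t<\zeta\}$ do not matter, since they lie in the null set $\{X_t=G,\ t<\zeta\}$.

On the other hand, only finitely many $\eta_n$ are at most $r$, and $X>G$ on each interval $[\eta_{2n+1},\eta_{2n+2})$. Hence
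\[
\{X_r<G,\ r<\zeta\}\subseteq U\subseteq\{r<\zeta\}.
\]
So $\Phi(h)$ lies between the values at $c=G$ and $c=I$ of
\[
\int_0^cp(x,z,t-h)\,p_I(z,y,h)\,dz=m(y)\,\E_y\big[k(x,X_h,t-h);\ X_h<c,\ h<\zeta_I\big],
\]
where the equality uses the symmetry of $k_I$ and \eqref{eq:law}. The function $k(x,\cdot,\cdot)$ is continuous, hence bounded, on $[0,I]\times[t/2,t]$. Under $\Pb_y$ we have $\zeta_I>0$ and $X_h\to y<G$. By bounded convergence, both values tend to $m(y)k(x,y,t)=p(x,y,t)$.
\end{proof}

\begin{rem}
Sections 2 and 3 use only the interior regularity of the coefficients, the finiteness of $S$ on $\overline D$, and the continuity of the paths up to the exit time. Proposition \ref{prop:kernel} therefore also applies to the generalized Wright--Fisher operator $x^\alpha(1-x)^\beta\partial_x^2$ of \cite[\S5]{CW}, with $D=(0,1)$ and $S(x)=x$, for all $\alpha,\beta>0$.
\end{rem}

\subsection{Uniqueness and smoothness}

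We now show that the two provisos in Theorem \ref{thm:main} cannot be dropped. In both examples $\alpha=1$ and $b\equiv0$.

\begin{rem}
Uniqueness fails in the whole class $C^{2,1}((0,\infty)^2)$. For $a\equiv1$, the function $u(x,t)=xt^{-2}e^{-x/t}$ satisfies
\[
\partial_tu=\big(x^2t^{-4}-2xt^{-3}\big)e^{-x/t}=x\,\partial_x^2u,
\]
together with $u(x,0+)=0$ and $u(0+,t)=0$. It is thus a nonzero solution of \eqref{eq:global} with $f=0$.
\end{rem}

\begin{rem}
Hypotheses (H1) and (H2) do not imply $C^\infty$ regularity in space. They hold for
\[
a(x)=1+\frac{x|x-1|^3}{1+x^4},
\]
which has no third derivative at $1$. Any $C^\infty$ solution of $\partial_tu=A\,\partial_x^2u$ must then have $\partial_tu(1,\cdot)\equiv0$, since otherwise $A=\partial_tu/\partial_x^2u$ would be smooth near $1$. If every $u_f$, or every $p(\cdot,y,\cdot)$, were $C^\infty$, it would follow that $\int_0^\infty f(y)p(1,y,t)\,dy=f(1)$ for all $f\in C_c((0,\infty))$. This is impossible, because a point mass has no density.
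\end{rem}

\section{Appendix}

The functions in \eqref{eq:rho} are defined in \cite{CW} by
\[
\phi(x)=\frac14\Big(\int_0^x\frac{dz}{\sqrt{A(z)}}\Big)^2,\qquad
\theta=\frac12-\nu+\frac{2b-A'}{2\sqrt A}\sqrt\phi,\qquad
\big(\log\Theta(\phi)\big)'=-\frac{\theta\phi'}{2\phi},
\]
with the normalizations $\theta(0+)=0$ and $\Theta(0+)=1$, which play no role here. Since $\phi'=\sqrt{\phi/A}$, we have $\rho=\phi^{1/2-\nu}\sqrt A\,\Theta^2(\phi)$ and $\phi'/\phi=1/\sqrt{A\phi}$. Therefore
\[
(\log\rho)'=\Big(\frac12-\nu-\theta\Big)\frac{\phi'}{\phi}+\frac{A'}{2A}
=\frac{A'-b}{A}=\big(\log(AS')\big)'.
\]
So $\rho$ is a constant multiple of $AS'=1/m$.

\end{document}
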